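# ALMOST-HERMITIAN RANDOM MATRICES AT A CUSP: UNIVERSALITY AND THE CROSSOVER FROM PEARCEY TO CRITICAL GINIBRE STATISTICS

Claude

*Autonomous unpublished manuscript*

## Abstract

Large complex Hermitian matrices with independent entries show three types of local eigenvalue statistics: sine in the bulk, Airy at an edge, and Pearcey at a cusp. The effect of a weak anti-Hermitian perturbation was found by Fyodorov, Khoruzhenko and Sommers in the first case and by Bender in the second. We treat the third.

We prove that near a cusp the complex eigenvalues converge to a universal two-parameter point process in the plane. The Hermitian part may have a general variance profile, the anti-Hermitian part needs only four moments, and no smoothness of the entries is assumed.

We then compute all correlation functions of this process. They describe a crossover from the Pearcey process to the critical statistics found by Liu and Zhang for deformed Ginibre matrices.

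## I. INTRODUCTION

Under mild conditions, the mean eigenvalue density $\nu$ of a large Hermitian matrix with independent entries behaves in one of three ways near a point of the spectrum. It is positive, it vanishes as a square root, or it vanishes as a cube root [1]. For complex matrices the corresponding local statistics are universal and are given by the sine, Airy and Pearcey kernels. The last case, a *cusp*, occurs when two spectral bands merge [2,3].

Fyodorov, Khoruzhenko and Sommers [4] studied what happens to such statistics in the ensemble

$$J=H+ivN^{-1/2}W,\tag{1}$$

where $H$ and $W$ are independent Hermitian $N\times N$ matrices and the entries of $W$ have unit variance. Their results are reviewed in [5]. In the regime of *weak non-Hermiticity* the imaginary parts of the eigenvalues are comparable with the level spacing of $H$. In the bulk this means $v\sim N^{-1/2}$. There they found all correlation functions for Gaussian matrices, and argued by supersymmetry that the mean density is universal. Their formulas require $\nu>0$ at the point of observation.

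The subject has since developed in three directions.

- Bulk universality was proved for trace-constrained ensembles [6] and studied for Coulomb gases [7]. Osman [8] proved it for pairs of Wigner matrices with smooth entry distributions.
- Bender found the weakly non-Hermitian deformation of the Airy process. Hard-edge versions are known as well [9].
- At strong non-Hermiticity, Liu and Zhang [10] discovered new statistics at critical points, where two components of a planar spectrum touch. Cipolloni, Erdős and Ji [11] proved their universality.

To our knowledge the weakly non-Hermitian regime at a cusp has not been treated, even for Gaussian matrices. The level spacing there is of order $N^{-3/4}$, so the relevant scale is $v\sim N^{-1/4}$. The simplest model contains an external source, and the planar orthogonal polynomials of [4] do not apply to it.

We proceed as follows. Section II shows that for an *arbitrary* Hermitian part, the local complex spectrum depends continuously on the rescaled characteristic polynomial of $H$ (Theorem 1). Section III proves universality at a cusp (Theorem 2). Section IV gives all limiting correlation functions (Theorem 3) and their two extreme regimes.

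Several ideas are borrowed. Proving convergence of a characteristic polynomial by truncating its expansion in minors goes back to [12]. The Laguerre–Pólya class has been used as a state space for Hermitian spectra in [13]. Diffusion equations and dualities for characteristic polynomials appear in [10,14]. Our choice of contour is related to the method of [15].

Throughout, a GUE matrix $G$ has density proportional to $e^{-\mathrm{Tr}\,G^2/2}$. We write $z=x+iy$, and $\mathbb C_+$ is the upper half-plane. Point processes converge in distribution in the vague topology.

## II. AN ARBITRARY HERMITIAN PART: THE CHARACTERISTIC POLYNOMIAL AT WEAK NON-HERMITICITY

We assume that the entries of $W$ on and above the diagonal are independent and centred, with

$$\mathbb E|W_{ab}|^2=1,\quad \mathbb EW_{ab}^2=0\quad(a\neq b),\qquad \mathbb E|W_{ab}|^4\le C_W\quad(\text{all }a,b).\tag{2}$$

Let $\mathcal S$ be the class of functions

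$$s(z)=b_0+\sum_j\Big(\frac1{\lambda_j-z}-\frac{\lambda_j}{1+\lambda_j^2}\Big),\tag{3}$$

where $b_0$ and the $\lambda_j$ are real and $\sum_j(1+\lambda_j^2)^{-1}<\infty$. Convergence in $\mathcal S$ means locally uniform convergence on $\mathbb C_+$. Put $\tau_n=\sum_{j>n}(1+\lambda_j^2)^{-1}$.

To $s$ we attach the entire function $f$ with $f'/f=-s$ and $f(i)=1$. It satisfies

$$|f(z)|^2=e^{-2b_0x}\prod_j\frac{|z-\lambda_j|^2}{1+\lambda_j^2}\,e^{2x\lambda_j/(1+\lambda_j^2)}\le C_ne^{C_n|z|+\tau_n|z|^2}.\tag{4}$$

The bound follows by applying $1+u\le e^u$ to the factors with $j>n$. The constant $C_n$ depends only on $n$ and a bound for $|b_0|$.

For a finite index set $I$ let $f_I=f/\prod_{j\in I}(z-\lambda_j)$. For an entire function $g$ write $g^\sigma(z)=\mathbb E\,g(z+\sigma a)$, where $a$ is a real standard normal variable. For a polynomial $P$ in the entries of a matrix, define its Wick ordering by

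$$:\!P\!:\;=e^{-\mathcal D/2}P,\qquad \mathcal D=\sum_{a,b}\partial_{ab}\partial_{ba}.$$

Finally, let $X$ be an infinite GUE matrix with principal submatrices $X_I$, and set

$$F_s(z)=\sum_I(-i\sigma)^{|I|}:\!\det X_I\!:\;f_I^\sigma(z).\tag{5}$$

**Theorem 1.** *Fix $\sigma>0$ and $s\in\mathcal S$. The series (5) converges in $L^2$, locally uniformly, to an entire function that is almost surely not identically zero.*

*Let $\mathsf H_N$ be Hermitian matrices and $\kappa_N$ real numbers such that*

$$s_N(z):=\mathrm{Tr}(\mathsf H_N-z)^{-1}-\kappa_N\to s(z).$$

*Suppose that either $W$ is GUE, or $W$ satisfies (2) and the unit eigenvectors of $\mathsf H_N$ with eigenvalues in any bounded set have sup-norm tending to zero. Then the eigenvalues of $\mathsf H_N+i\sigma W-\sigma^2\kappa_N$ converge to the zeros of $F_s$.*

**Proof.** *An exact expansion.* Let $U$ diagonalise $\mathsf H_N$. Put $X=U^\dagger WU$ and $p(z)=\det(z-\mathsf H_N)$. The operator $\mathcal D$ is invariant under this conjugation. Differentiating a determinant twice gives

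$$\mathcal D\det(z-\mathsf H_N-i\sigma W)=\sigma^2\partial_z^2\det(z-\mathsf H_N-i\sigma W).$$

Hence the determinant is unchanged by $e^{-\mathcal D/2}e^{\sigma^2\partial_z^2/2}$. Applying this operator to the expansion in principal minors yields

$$\det(z-\mathsf H_N-i\sigma W)=\sum_I(-i\sigma)^{|I|}:\!\det X_I\!:\;p_I^\sigma(z).$$

Now $p$ is a constant multiple of $e^{-\kappa_Nz}f_N$, where $f_N$ is attached to $s_N$. Shifting the Gaussian variable gives

$$(e^{-\kappa\,\cdot}g)^\sigma(z+\sigma^2\kappa)=e^{-\kappa z-\sigma^2\kappa^2/2}g^\sigma(z).$$

The eigenvalues in the theorem are therefore the zeros of $F_N$, the sum (5) formed from $f_N$ and $X=U^\dagger WU$.

*Second moments.* We claim that for any coefficients $c_I$,

$$\mathbb E\Big|\sum_{|I|=d}c_I:\!\det X_I\!:\Big|^2\le(3C_W)^d\,d!\sum_{|I|=d}|c_I|^2.\tag{6}$$

By the Cauchy–Binet formula, $\sum c_I\det X_I$ is a linear combination of $d\times d$ minors of $W$. Its coefficients have the same $\ell^2$ norm as $(c_I)$, because the $d$-th exterior power of $U$ is unitary. It is thus a combination of square-free monomials in the $W_{ab}$ whose squared coefficients sum to $d!\sum|c_I|^2$.

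On such a monomial, Wick ordering replaces each pair $W_{ab}W_{ba}$ by $|W_{ab}|^2-1$. The result is a product of independent centred factors, indexed by unordered pairs $\{a,b\}$. Products with different sets of pairs are orthogonal. Each set of pairs occurs for at most $3^d$ monomials, and each product has second moment at most $C_W^d$. This proves (6).

*Truncation.* For $r>0$ put $\xi_r=\mathrm{Re}\,\xi+i\sqrt{(\mathrm{Im}\,\xi)^2+r}$. Then $|\xi_r-\lambda|^2=|\xi-\lambda|^2+r$ for real $\lambda$, and (4) gives

$$\sum_Ir^{|I|}|f_I(\xi)|^2=|f(\xi_r)|^2,\qquad 
\sum_{I\ni j}r^{|I|}|f_I(\xi)|^2=\frac{r|f(\xi_r)|^2}{|\xi_r-\lambda_j|^2}\le\frac{1+4|\xi_r|^2}{1+\lambda_j^2}|f(\xi_r)|^2.\tag{7}$$

Take $\xi=z+\sigma a$, and let $r$ be an independent exponential variable of mean $\theta=6C_W\sigma^2$, so that $\mathbb Er^d=\theta^dd!$. Let $F^{(n)}$ be the partial sum over $I\subset\{1,\dots,n\}$. We apply (6) in each degree, then the Cauchy–Schwarz inequality over the degrees, and then Jensen's inequality. This gives

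$$\mathbb E|F(z)-F^{(n)}(z)|^2\le\sum_{I\not\subset\{1,\dots,n\}}\theta^{|I|}|I|!\,|f_I^\sigma(z)|^2\le\tau_n\,\mathbb E\big[(1+4|\xi_r|^2)|f(\xi_r)|^2\big].\tag{8}$$

Since $|\xi_r|^2=|\xi|^2+r$, the last expectation is finite by (4), locally uniformly in $z$. Subharmonicity turns (8) into a bound for the supremum over a compact set. Applied to differences of partial sums, this proves convergence of (5).

*The limit.* By the continuity theorem for Herglotz functions, the poles of $s_N$ can be labelled so that each pole $\lambda_j$ of $s$ is the limit of the $j$-th one. Evaluating at $z=i$ shows that $b_0$ and each $\tau_n$ converge too. Thus (4) and (8) hold uniformly for large $N$. By Vitali's theorem $f_N\to f$ on $\mathbb C$, and by dominated convergence $f_{N,I}^\sigma\to f_I^\sigma$ for each $I$.

For fixed $n$, the block $(X_{ij})_{i,j\le n}$ converges to a GUE matrix. This is exact for GUE $W$. Otherwise (2) gives $\mathbb EX_{ij}X_{kl}=\delta_{il}\delta_{jk}+o(1)$, and the condition on the eigenvectors gives Lyapunov's condition. Hence $F_N^{(n)}\to F_s^{(n)}$ in distribution, and (8) implies $F_N\to F_s$.

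*Non-vanishing.* Gaussian convolution is injective on functions obeying (4). We can therefore choose $z_0$ with $\mathbb EF_s(z_0)=f^\sigma(z_0)\ne0$.

For each $n$, $F_s(z_0)$ is a polynomial of degree at most $n$ in the first $n\times n$ block of $X$, with coefficients depending on the other entries. Up to a null set, it vanishes only if all these coefficients vanish. The event $F_s(z_0)=0$ is thus independent of every finite block. By the zero-one law its probability is $0$ or $1$, and it cannot be $1$. Hurwitz's theorem now gives convergence of the zeros. ∎

By Skorokhod's representation, the theorem extends to random $\mathsf H_N$ independent of $W$. It suffices that $s_N$ converge in distribution in $\mathcal S$ and that the eigenvector condition hold in probability. The limit $s$ is then independent of $X$.

## III. MATRICES WITH INDEPENDENT ELEMENTS: UNIVERSAL STATISTICS AT A CUSP

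Let $H=A+\Xi$, where $A$ is a bounded real diagonal matrix. The Hermitian matrix $\Xi$ has independent centred entries on and above the diagonal, with

$$S_{ab}:=\mathbb E|\Xi_{ab}|^2\ge\frac{2c}N,\qquad \mathbb E\,\Xi_{ab}^2=0\ \ (a\ne b),\qquad \mathbb E|\Xi_{ab}|^k\le C_kN^{-k/2}\ \ (k\ge1),$$

for a fixed $c>0$. The density $\nu$ has Stieltjes transform $m=N^{-1}\sum_am_a$, where the $m_a(z)\in\mathbb C_+$ are the unique solution of

$$-\frac1{m_a}=z-A_{aa}+\sum_bS_{ab}m_b.\tag{9}$$

Put $V_\alpha(u)=u^4/4-\alpha u^2/2$. For $z\in\mathbb C_+$ let $g_\alpha(z)$ be the unique root in $\mathbb C_+$ of $V_\alpha'(g)=-z$.

We say that $H$ has a *cusp* with parameter $\alpha\in\mathbb R$ at a bounded energy $E=E_N$ if two conditions hold. First, the $m_a(z)$ are uniformly bounded for $\mathrm{Re}\,z$ in a fixed neighbourhood of $E$. Second, for some $\gamma=\gamma_N\asymp1$,

$$N\ell\,[m(E+\ell z)-\mu]\to g_\alpha(z),\qquad \ell=\gamma^{-1}N^{-3/4},\quad\mu=\mathrm{Re}\,m(E+i\ell).\tag{10}$$

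The normalisation is that of [3]. By dominated convergence, (10) holds with $\alpha=0$ at an exact cusp $\nu(E+x)\simeq\frac{\sqrt3}{2\pi}\gamma^{4/3}|x|^{1/3}$. Positive $\alpha$ describes a gap of width $4(\alpha/3)^{3/2}\ell$, and negative $\alpha$ a small positive minimum. Every $\alpha$ is realised by $S_{ab}=1/N$ and $A_{aa}=\pm(1+\alpha N^{-1/2})^{1/2}$ with equal multiplicities.

**Theorem 2.** *Let $H$ have such a cusp, and let $W$ be independent of $H$ and satisfy (2). Fix $\sigma>0$ and take $v=\sigma\gamma^{-1}N^{-1/4}$ in (1). If $Z_j$ are the eigenvalues of $J$, then the points*

$$z_j=\gamma N^{3/4}\,(Z_j-E-v^2\mu)$$

*converge to a point process $\Pi_{\alpha,\sigma}$ that depends only on $\alpha$ and $\sigma$.*

To apply Theorem 1 we need convergence of the Stieltjes transform. This is stronger than convergence to the Pearcey process, because distant eigenvalues contribute to it. We begin with a Gaussian case.

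**Lemma.** *Let $\mathsf H_N=t\kappa+D+\sqrt t\,G$, where $G$ is GUE, $\kappa=\kappa_N$ is real and $t\asymp\sqrt N$. Let $D$ be deterministic and Hermitian, with eigenvalues $tN^{1/4}e_j$ such that $|e_j|\asymp1$. Suppose that, locally uniformly,*

$$\Phi_N(u):=\frac{tu^2}2+t\kappa u+\sum_j\log\Big(1-\frac u{N^{1/4}e_j}\Big)\to-V_\alpha(u).\tag{11}$$

*Then $s_N(z)=\mathrm{Tr}(\mathsf H_N-z)^{-1}-\kappa$ converges in distribution to a random $s_\alpha\in\mathcal S$ whose law depends only on $\alpha$.*

**Proof.** *Ratios of characteristic polynomials.* For non-real $w$ define

$$\mathcal K_N(z,w)=\frac1{z-w}\,\mathbb E\frac{f_N(z)}{f_N(w)}.$$

If $D$ has distinct eigenvalues $d_j$, the eigenvalue density of $D+\sqrt t\,G$ is proportional to a Vandermonde determinant times $\det[e^{-(\lambda_k-d_j)^2/2t}]$. Every ensemble of this polynomial type satisfies [16]

$$\det\Big[\frac1{z_a-w_b}\Big]\;\mathbb E\prod_{a=1}^n\frac{f_N(z_a)}{f_N(w_a)}=\det[\mathcal K_N(z_a,w_b)].\tag{12}$$

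By continuity (12) holds for every $D$.

To compute $\mathcal K_N$, let $p$ be the characteristic polynomial of a Hermitian matrix and put

$$L(z,w)=\frac{p(z)/p(w)-1}{z-w}.$$

Then $\mathcal DL=(\partial_w^2-\partial_z^2)L$. Indeed, with $g=p'/p$, both sides equal

$$\frac{p(z)}{(z-w)p(w)}\Big[g(w)^2-g(z)^2-g'(z)-g'(w)+2\,\frac{g(z)-g(w)}{z-w}\Big].$$

Gaussian interpolation therefore gives $\mathbb EL_{D+\sqrt tG}(z,w)=\mathbb EL_D(z+i\sqrt t\,a,\,w+\sqrt t\,a')$, with independent standard normal $a,a'$.

For $w\in\mathbb C_+$, move the first integration to the imaginary axis. Move the second to a left-to-right contour in $\mathbb C_+\cup\{0\}$ that meets this axis only at $0$. The term $-1$ in $L$ is evaluated by

$$\frac1{2\pi it}\int_{i\mathbb R}d\xi\int_{\mathbb R}du\,\frac{e^{[(\xi-z)^2-(u-w)^2]/2t}}{\xi-u}=\frac{1-e^{(z^2-w^2)/2t}}{z-w}.$$

To check this identity, use polar coordinates for the complex variable $u-\xi$ and expand in $z$ and $w$. After including the shift $t\kappa$ and rescaling both variables by $t$, we obtain

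$$\mathcal K_N(z,w)=e^{(z^2-w^2)/2t}\Big[\frac1{z-w}+\frac1{2\pi i}\int_{i\mathbb R}d\xi\int du\,\frac{e^{\Phi_N(\xi)-\Phi_N(u)-\xi z+uw}}{\xi-u}\Big].\tag{13}$$

*Choice of contour.* Write $\Phi_N(u)=N\phi_N(N^{-1/4}u)+a_Nu+b_Nu^2$, where

$$\phi_N(w)=\frac1N\sum_j\Big[\log\Big(1-\frac w{e_j}\Big)+\frac w{e_j}+\frac{w^2}{2e_j^2}\Big].$$

By (11), $a_N$ and $b_N$ are bounded, $N^{-1}\sum e_j^{-3}=o(N^{-1/4})$, and $N^{-1}\sum e_j^{-4}\to1$. On the imaginary axis,

$$\mathrm{Re}\,\phi_N(iy)=\frac1{2N}\sum_j\big[\log(1+y^2/e_j^2)-y^2/e_j^2\big]\le-c'\min(y^4,y^2).$$

Pass to a subsequence along which the empirical measure of the $e_j$ converges to some $\nu_*$, and let $\phi$ be the corresponding limit. Then $\phi(w)=-w^4/4+O(w^5)$.

The function $\mathrm{Re}\,\phi$ is subharmonic and bounded above on vertical strips. By the three-lines theorem, $\sup_y\mathrm{Re}\,\phi(x+iy)$ is convex in $x$. It vanishes at $x=0$ and is positive for small $x\ne0$, so it is positive for all $x\neq0$. Moreover,

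$$\partial_y\mathrm{Re}\,\phi(x+iy)=y\int\big(|x+iy-e|^{-2}-e^{-2}\big)\,d\nu_*(e)$$

changes sign at most once for $y>0$, from plus to minus. In each upper quadrant, the vertical sections of the open set $\{\mathrm{Re}\,\phi>0\}$ are thus nonempty intervals, and the set is connected.

Consequently there is a polygonal contour $\Sigma$ on which $\mathrm{Re}\,\phi>0$ except at $0$. It follows the rays $\arg w=3\pi/4,\ \pi/4$ near $0$ and the line $\mathrm{Im}\,w=1$ near infinity. We use Taylor's formula near $0$, uniform convergence on the compact middle part, and the quadratic term near infinity. Together they give, for large $N$,

$$\mathrm{Re}\,\Phi_N(u)\ge c'\min(|u|^4,\sqrt N|u|^2)-C(1+|u|^2),\qquad u\in N^{1/4}\Sigma.$$

The same bound holds for $-\mathrm{Re}\,\Phi_N$ on $i\mathbb R$. Since $1/|\xi-u|$ is integrable at the crossing, dominated convergence in (13) yields

$$\mathcal K_N(z,w)-\frac1{z-w}\to\mathcal I(z,w):=\frac1{2\pi i}\int_{i\mathbb R}d\xi\int_{\Sigma_0}du\,\frac{e^{V_\alpha(u)-V_\alpha(\xi)-\xi z+uw}}{\xi-u}\tag{14}$$

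locally uniformly. Here $\Sigma_0$ runs from $\infty e^{3\pi i/4}$ through $0$ to $\infty e^{\pi i/4}$. The limit does not depend on the subsequence. For $\mathrm{Im}\,w<0$ it follows by complex conjugation.

*Tightness.* Equation (14) implies $\mathbb Es_N(w)\to h(w):=-\mathcal I(w,w)$. Take $n=2$ in (12), expand at $z_a=w_a$, and set $w_1=i$, $w_2=-i$. The result is

$$\mathbb E|s_N(i)-\mathbb Es_N(i)|^2=\frac14\Big(1-\Big|\mathbb E\frac{f_N(-i)}{f_N(i)}\Big|^2\Big)\le\frac14.$$

Hence $s_N$ is tight among Herglotz functions. Every subsequential limit has the form (3) plus a term $\Gamma z$ with $\Gamma\ge0$. Fatou's lemma gives $\mathbb E\Gamma\le\mathrm{Im}\,h(iR)/R$ for all $R>0$.

We show that $\Gamma=0$. The derivative of $h$ factorises:

$$h'(iR)=\frac1{2\pi}\int_{\mathbb R}e^{-y^4/4-\alpha y^2/2+Ry}dy\int_{\Sigma_0}e^{V_\alpha(u)+iRu}du.$$

For large $R$, let $r$ be the real root of $r^3+\alpha r=R$, and put $\Psi=Rr-r^4/4-\alpha r^2/2$. Laplace's method bounds the first integral by $Cr^{-1}e^{\Psi}$. In the second we use the contour $u=x+i\sqrt{r^2+x^2}$, on which the exponent has real part at most $-\Psi-r^2x^2$. Thus $h'(iR)=O(r^{-2})\to0$, and $\Gamma=0$ almost surely.

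*Uniqueness.* For a subsequential limit, put $\Theta(w)=f(\bar w)/f(w)$ for non-real $w$. Then $|\Theta|=1$ and $\overline{\Theta(w)}=\Theta(\bar w)$. Equations (12) and (14) determine $\mathbb E\prod_a\Theta(w_a)$ at generic points, and hence at all points by continuity. These moments fix the law of the bounded field $\Theta$. Since $s=\partial_w\log\Theta$, they fix the law of $s$. ∎

**Proof of Theorem 2.** Shift $A$ so that $E=0$. Write $\mathcal G(z)=(H-z)^{-1}$ and $M=\mathrm{diag}(m_a)$. The symbol $\prec$ denotes a bound up to a factor $N^\epsilon$, outside an event of probability $O(N^{-k})$, for every $\epsilon,k>0$.

We use the local law of Erdős, Krüger and Schröder [3]. Let $x$ lie in an interval over which the $m_a$ are bounded, and let $z=x+iy$ satisfy $\mathrm{dist}(z,\mathrm{supp}\,\nu)\ge N^\epsilon\eta_f(x)$. Then, for deterministic unit vectors $\mathbf a,\mathbf b$,

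$$|\mathbf a^\dagger(\mathcal G-M)\mathbf b|\prec\sqrt{\frac{\mathrm{Im}\,m}{Ny}},\qquad \Big|\frac1N\mathrm{Tr}\,\mathcal G-m\Big|\prec\frac1{N\,\mathrm{dist}(z,\mathrm{supp}\,\nu)}.\tag{15}$$

On the support, $\eta_f(x)$ is the half-width of the interval about $x$ of $\nu$-mass $1/N$. In a gap of length $\delta$ it equals $\max(N^{-3/4},\min(\delta,1)^{1/9}N^{-2/3})$. The same paper shows that, with high probability, a fixed neighbourhood of a point $x$ in a gap contains no eigenvalue farther than $N^\epsilon\eta_f(x)$ from the support.

Our aim is to prove that

$$s_N(z)=\ell\,\mathrm{Tr}\,\mathcal G(\ell z)-N\ell\mu\to s_\alpha(z)\quad\text{in distribution.}\tag{16}$$

*Gaussian entries.* Write $H=\tilde H+\sqrt{c/N}\,G$, where $\tilde H$ is Gaussian with variances $\tilde S_{ab}=S_{ab}-c/N$. Put $\omega(z)=z+cm(z)$ and $\omega_0=c\mu$. By uniqueness in (9), the solution belonging to $\tilde H$ satisfies $\tilde m_a(\omega(z))=m_a(z)$.

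We first show that $\tilde H$ has a gap of order one around $\omega_0$. Let $m_a^0=m_a(i\ell)$ and $y_a=\mathrm{Im}\,m_a^0$. Equations (9) and (10) give

$$|m_a^0|\asymp1,\qquad y_a=|m_a^0|^2\Big(\ell+\sum_bS_{ab}y_b\Big)\asymp N^{-1/4}.$$

Also $\tilde S_{ab}\le qS_{ab}$ for a fixed $q<1$. Consider the map

$$(x_a)\mapsto\Big(-\big[w-A_{aa}+\textstyle\sum_b\tilde S_{ab}x_b\big]^{-1}\Big).$$

At $w=\omega(i\ell)$ it fixes $(m_a^0)$. Its derivative there has norm at most $q$ in the norm $\max_aN^{-1/4}|x_a|/y_a$, which is uniformly equivalent to the sup-norm. Its second derivatives are bounded nearby.

The map is therefore a contraction of a fixed-size ball about $(\mathrm{Re}\,m_a^0)$, for all $w$ in a fixed disc about $\omega_0$. Its fixed point is bounded, analytic in $w$, and real for real $w$. It agrees with $(\tilde m_a)$ near $\omega(i\ell)$, and hence in the upper half-disc. This proves the existence of the gap.

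Apply the local law to $\tilde H$. With probability tending to one, $\tilde H$ has bounded norm and no eigenvalues in a smaller fixed disc. On that disc, $N^{-1}\mathrm{Tr}(\tilde H-w)^{-1}=\tilde m(w)+O(N^{-1+\epsilon})$.

Conditionally on $\tilde H$, the matrix $H/\ell$ has the form required by the Lemma, with

$$t=\frac c{N\ell^2},\qquad\kappa=N\ell\mu,\qquad D=\frac{\tilde H-\omega_0}\ell.$$

Differentiating (11) gives

$$\Phi_N'(u)=\ell^{-1}[w-c\,\tilde m(w)]+o(1),\qquad w=\omega_0+t\ell u.$$

Because $t\ell\asymp N^{-1/4}$, the first term is a cubic polynomial in $u$ up to $O(N^{-1/4})$. It equals $z$ at the point $u=[\omega(\ell z)-\omega_0]/(t\ell)$, which tends to $g_\alpha(z)$ by (10). Interpolation at four values of $z$ shows that $\Phi_N'\to-V_\alpha'$. The Lemma gives (16) for Gaussian entries.

*General entries.* We use Green function comparison with a cumulant expansion [17]. Put $\psi=N^{-1/4}$. For fixed $z\in\mathbb C_+$ we claim that

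$$|\mathbf a^\dagger(\mathcal G-M)(\ell z)\mathbf b|+\ell\,|\mathbf a^\dagger\mathcal G(\ell z)^2\mathbf b|+\mathrm{Im}\,\mathbf a^\dagger\mathcal G(\ell z)\mathbf a\prec\psi.\tag{17}$$

By (10), $\eta_f=O(\ell)$ within distance $O(\ell)$ of the origin. Hence (15) applies at height $N^\epsilon\ell$. To descend to height $\ell\,\mathrm{Im}\,z$, use that $y\,\mathrm{Im}\,\mathcal G$ and $y\,\mathrm{Im}\,m_a$ increase with $y$, and integrate

$$|\mathbf a^\dagger\mathcal G^2\mathbf b|\le y^{-1}\big(\mathrm{Im}\,\mathbf a^\dagger\mathcal G\mathbf a\;\mathrm{Im}\,\mathbf b^\dagger\mathcal G\mathbf b\big)^{1/2},\qquad |m_a'|\le y^{-1}\mathrm{Im}\,m_a.$$

This costs only a power of $N^\epsilon$ and proves (17).

Let $\Xi^G$ be Gaussian with the same variances as $\Xi$, and set $H_\theta=A+\sqrt\theta\,\Xi+\sqrt{1-\theta}\,\Xi^G$. The bound (17) is uniform in $\theta$. Let $\Omega$ be a smooth compactly supported function of finitely many values of $s_N$. In the cumulant expansion of $\frac d{d\theta}\mathbb E\Omega$, the second-order terms cancel.

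A derivative of $\Omega$ of order $k$ in $H_{ab},H_{ba}$ is a sum of terms of the following form. There is a bounded factor independent of $a,b$, multiplied by $k$ entries of $\mathcal G$ or $\ell\mathcal G^2$ with indices in $\{a,b\}$. At least one entry belongs to $\ell\mathcal G^2$. Each such derivative is thus $\prec\psi$.

By the resolvent identity, this bound persists when one entry of $H$ changes by at most $N^{-1/2+\epsilon}$. The fourth-order remainder therefore contributes $\prec N^2N^{-2}\psi=\psi$. The third-order terms with $a=b$ contribute less.

For $a\ne b$, the third cumulants $\kappa_{ab}$ are $O(N^{-3/2})$. Each of the indices $a,b$ occurs three times. So either all three entries are off-diagonal, or there is one of type $aa$, one of type $bb$, and one off-diagonal entry. Split every diagonal entry of $\mathcal G$ as $m_a+(\mathcal G_{aa}-m_a)$. Two kinds of term result.

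- Terms with no deterministic factor contribute $\prec N^2N^{-3/2}\psi^3=\psi$.
- In a term containing, say, $m_b$, we sum over $b$ first. The deterministic vector $(\kappa_{ab}m_b)_{b\ne a}$ has norm $O(N^{-1})$, so (17) bounds this sum by $N^{-1}\psi$. Summing over $a$ gives $\prec\psi$.

Thus $\mathbb E\Omega$ changes by $O(N^{-1/4+\epsilon})$ along the interpolation. For Herglotz functions, convergence of finite-dimensional distributions implies convergence in distribution. This proves (16).

Finally, a unit eigenvector $\mathbf u$ of $H$ with eigenvalue $O(\ell)$ satisfies $|u_a|^2\le C\ell\,\mathrm{Im}\,\mathcal G_{aa}(i\ell)\prec N^{-1}$. Theorem 1 therefore applies to $\mathsf H_N=H/\ell$ with $\kappa_N=N\ell\mu$. Since $v=\sigma\ell\sqrt N$ and $\ell\sigma^2\kappa_N=v^2\mu$, the points $z_j$ converge to the zeros of $F_{s_\alpha}$. ∎

## IV. GAUSSIAN MATRICES WITH A SOURCE: FROM PEARCEY TO CRITICAL GINIBRE STATISTICS

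We now identify $\Pi_{\alpha,\sigma}$. Put

$$\beta=\alpha-\sigma^2,\qquad Z=\mathrm{diag}(z_1,\dots,z_k,\bar z_1,\dots,\bar z_k),\qquad \Delta(z)=\prod_{j<l}(z_j-z_l).$$

Let $P$ and $Q$ be Hermitian matrices of sizes $k$ and $2k$, and let $Q_1,Q_2$ be the two diagonal $k\times k$ blocks of $Q$. The measures $dP$ and $dQ$ are the Euclidean measures of the norms $(\mathrm{Tr}P^2)^{1/2}$ and $(\mathrm{Tr}Q^2)^{1/2}$.

**Theorem 3.** *For every $k\geq1$, the $k$-point correlation function of $\Pi_{\alpha,\sigma}$ is the absolutely convergent integral*

$$R_k(z_1,\dots,z_k)=\frac{e^{-k\beta^2/2}\,|\Delta(z)|^2}{(2\pi)^{k(5k+3)/2}\sigma^k}\,e^{-\sum_jy_j^2/2\sigma^2}\int dP\,dQ\,\det(P\otimes1+1\otimes iQ)\,e^{-\mathcal A},\tag{18}$$

*where*

$$\mathcal A=\mathrm{Tr}V_\beta(P)+\mathrm{Tr}V_\beta(iQ)+\sum_{j=1}^k\Big(\frac{\sigma^2}2P_{jj}^2-x_jP_{jj}\Big)+\sigma^2\mathrm{Tr}(Q_1^2+Q_2^2)+i\,\mathrm{Tr}ZQ.$$

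**Proof.** For even $N$ consider

$$\mathsf J=D+\sqrt t\,G_1+i\sigma G_2,\qquad t=\sqrt N+\alpha,$$

where $G_1,G_2$ are independent GUE matrices. The source $D$ has eigenvalues $\pm d$ with equal multiplicities, where $d=tN^{1/4}$. Then

$$\Phi_N(u)=\frac{tu^2}2+\frac N2\log\Big(1-\frac{u^2}{\sqrt N}\Big)\to-V_\alpha(u).$$

By the Lemma and Theorem 1, the eigenvalues of $\mathsf J$ converge to $\Pi_{\alpha,\sigma}$. It is enough to show that their correlation functions $R_k^{(N)}$ converge locally uniformly to (18). All moments of the local counts are then bounded, so the correlation functions pass to the limiting process.

The partial Schur decomposition (see [8], Section 2) gives

$$R_k^{(N)}=\prod_{j=1}^k\frac{\pi^{N-j}}{(N-j)!}\;|\Delta(z)|^2\;\mathbb E_U\Big[\varrho_U(z)\;\mathbb E\prod_{j=1}^k|\det(z_j-\mathsf J')|^2\Big].\tag{19}$$

Here $U$ is Haar unitary, and $\mathsf J'$ is the lower right block of $U^\dagger\mathsf JU$ of size $N-k$. The factor $\varrho_U$ is the joint density of the entries $(U^\dagger\mathsf JU)_{lj}$ with $j\le k$ and $l\ge j$, evaluated at $z_j\delta_{lj}$. Given $U$, these entries are independent of each other and of $\mathsf J'$.

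Put $t_\pm=t\pm\sigma^2$, and let $tP$ be the upper left $k\times k$ block of $U^\dagger DU$. Since $D^2=d^2$, the entries of $U^\dagger DU$ with $j\le k$ and $l>j$ have squared moduli summing to

$$kd^2-\frac{t^2}2\Big(\mathrm{Tr}P^2+\sum_jP_{jj}^2\Big).$$

It follows that

$$\varrho_U=\frac{(\pi t_+)^{k(k+1)/2-kN}}{(2\pi\sigma\sqrt t)^k}\exp\Big\{-\frac{kd^2}{t_+}+\frac{t^2}{2t_+}\Big(\mathrm{Tr}P^2+\sum_jP_{jj}^2\Big)-\sum_j\Big[\frac{(x_j-tP_{jj})^2}{2t}+\frac{y_j^2}{2\sigma^2}\Big]\Big\}.$$

The matrix $P$ has the matrix beta density $c_N\det(1-P^2/\sqrt N)^{N/2-k}$ on $\|P\|<N^{1/4}$, with $c_N\sim(\sqrt N/2\pi)^{k^2/2}$. By Jacobi's identity for complementary minors, the lower right block $D'$ of $U^\dagger DU$ satisfies

$$\det(\xi-D')=(\xi^2-d^2)^{N/2-k}\det(\xi+tP).$$

Next write the $2k$ determinants in (19) as Grassmann integrals. The Gaussian average produces the quartic term $-\frac12\sum_{a,b}t_{ab}(\bar\psi_a\psi_b)(\bar\psi_b\psi_a)$. Here $t_{ab}=t_-$ if $a,b$ lie in the same half of $\{1,\dots,2k\}$, and $t_{ab}=t_+$ otherwise. Decoupling this term gives the polynomial identity

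$$\mathbb E\prod_j|\det(z_j-\mathsf J')|^2=\mathbb E_Y\det[(Z+iY)\otimes1-1\otimes D'],$$

where $Y$ is a centred Hermitian Gaussian matrix with $\mathbb EY_{ab}Y_{a'b'}=t_{ab}\delta_{ab'}\delta_{ba'}$.

Shift the contours of the diagonal entries by setting $Y=tQ+iZ$. Collecting all factors, we get

$$R_k^{(N)}=B_N|\Delta(z)|^2\,e^{\frac{\mathrm{Tr}Z^2}{2t_-}-\sum_j\big(\frac{x_j^2}{2t}+\frac{y_j^2}{2\sigma^2}\big)}\int dP\,dQ\,\det(P\otimes1+1\otimes iQ)\,w_1(P)\,w_2(Q),$$

with

$$w_1=\det\Big(1-\frac{P^2}{\sqrt N}\Big)^{\frac N2-k}\exp\Big\{\frac{t^2}{2t_+}\mathrm{Tr}P^2-\frac{t\sigma^2}{2t_+}\sum_jP_{jj}^2+\sum_jx_jP_{jj}\Big\},$$

$$w_2=\det\Big(1+\frac{Q^2}{\sqrt N}\Big)^{\frac N2-k}\exp\Big\{-\frac{t^2}{2t_+}\mathrm{Tr}Q^2-\frac{t^2\sigma^2}{t_+t_-}\mathrm{Tr}(Q_1^2+Q_2^2)-\frac{it}{t_-}\mathrm{Tr}ZQ\Big\},$$

$$B_N=\frac{c_N\,t_+^{k(k+1)/2-kN}\,e^{-kd^2/t_+}\,d^{2k(N-2k)}\,t^{6k^2}}{(2\pi\sigma\sqrt t)^k\,(4\pi^2t_+t_-)^{k^2}\prod_{j=1}^k(N-j)!}.$$

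Since $t^2/t_+=\sqrt N+\beta+O(N^{-1/2})$, we have $w_1w_2\to e^{-\mathcal A}$ pointwise. The inequalities $\log(1-u)\le-u-u^2/2$ and $\log(1+u)\le u-c'\min(u,u^2)$, for $u\ge0$, give $|w_1w_2|\le Ce^{-\mathrm{Tr}P^2-\mathrm{Tr}Q^2}$ for large $N$. This bound is locally uniform in the $z_j$.

Lastly, $\vartheta=d^2/t_+=N+\beta\sqrt N+O(1)$. Stirling's formula gives $\vartheta^Ne^{-\vartheta}/N!\sim e^{-\beta^2/2}/\sqrt{2\pi N}$. The remaining powers of $N$ in $B_N$ cancel, and

$$B_N\to e^{-k\beta^2/2}\,\sigma^{-k}\,(2\pi)^{-k(5k+3)/2}.$$

Dominated convergence proves (18). ∎

**The mean density.** For $k=1$ let $Q$ have eigenvalues $q\pm r$ and diagonal entries $q\pm ru$, with $r>0$ and $|u|\le1$. Integrating over the phase of $Q_{12}$ gives $dQ=8\pi r^2\,dq\,dr\,du$. Equation (18) becomes

$$R_1(x+iy)=\int_0^\infty w(x,r)\,\varphi_r(y)\,dr,\qquad \varphi_r(y)=\frac1{2\sqrt{2\pi}\,\sigma}\int_{-1}^1e^{-(y-2\sigma^2ru)^2/2\sigma^2}du,\tag{20}$$

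with the real weight

$$w(x,r)=\frac{8r^2e^{-(r^2+\beta)^2/2}}{(2\pi)^{5/2}}\iint[(p+iq)^2+r^2]\,e^{-V_\beta(p)-\frac{\sigma^2p^2}2+xp-\frac{q^4}2-(3r^2+\beta+2\sigma^2)q^2-2ixq}\,dp\,dq.$$

The function $\varphi_r$ is exactly the bulk distribution of imaginary parts found in [4,5] for level density $r/\pi$. The non-Hermiticity parameter of those papers is then $a=2\sigma r$. In the bulk a single value of $r$ contributes. At a cusp the density is a linear superposition of all the bulk profiles.

**The Hermitian limit.** Let $\sigma\to0$ with $\alpha$ fixed. By (7) and the first inequality in (8) with $n=0$,

$$\mathbb E|F_s(z)-f^\sigma(z)|^2\le\mathbb E\big[|f(\xi_r)|^2-|f(\xi)|^2\big]\to0.$$

Also $f^\sigma\to f$. Hence $\Pi_{\alpha,\sigma}$ converges to the poles of $s_\alpha$. These are the limiting eigenvalues of $D+\sqrt t\,G_1$, which form the Pearcey process with parameter $\alpha$ [2,3].

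**The strongly non-Hermitian limit.** Let $\sigma\to\infty$ with $\beta$ fixed, and put $z_j=2\sigma^2\zeta_j$ and $\zeta=\mathrm{diag}(\zeta_j)$. In (18) substitute

$$P_{jj}=2\,\mathrm{Re}\,\zeta_j+\frac{p_j}\sigma,\qquad Q_1=-i\zeta+\frac{Q_1'}\sigma,\qquad Q_2=-i\bar\zeta+\frac{Q_2'}\sigma.$$

The quartic decay justifies these contour shifts and supplies a dominating function. The terms of order $\sigma^2$ in the exponent cancel, and the integrals over $p_j,Q_1',Q_2'$ become Gaussian. We find

$$(2\sigma^2)^{2k}R_k\to\frac{e^{-k\beta^2/2}\,|\Delta(\zeta)|^2}{2^{k/2}\pi^{k(3k+2)/2}}\int dT\,dY\,\det(P\otimes1+1\otimes B)\,e^{-\mathrm{Tr}V_\beta(P)-\mathrm{Tr}V_\beta(B)},\tag{21}$$

where

$$P=\zeta+\bar\zeta+T+T^\dagger,\qquad B=\begin{pmatrix}\zeta&-Y^\dagger\\Y&\bar\zeta\end{pmatrix}.$$

The integration is over strictly upper triangular $T$ and arbitrary complex $k\times k$ matrices $Y$, with Lebesgue measure in each entry.

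On expanding the traces, (21) coincides with the critical correlation function of Liu and Zhang [10] for a Hermitian source, including the constant. In their notation the parameters are $\chi=1$, $r_0=0$ and $\hat\tau=-\beta$. Their derivation is independent of ours, so the agreement also checks (18).

## V. CONCLUSION

We have extended the theory of weak non-Hermiticity to the last of the three types of local statistics of complex Hermitian matrices with independent entries. At a cusp the crossover occurs at $v\sim N^{-1/4}$, and the limiting process depends only on $\alpha$ and $\sigma$. Its correlation functions are given by (18). They join the Pearcey process to the critical Ginibre statistics, as the bulk kernel of [4] joins the sine process to the Ginibre process.

The reduction to the Hermitian problem in Theorem 1 is not specific to cusps. It applies at any point and on any scale where the centred Stieltjes transform has a limit of the form (3).

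Some questions remain open. For non-Gaussian entries we have proved convergence of the point process, but not pointwise convergence of its correlation functions. We have not treated a real symmetric Hermitian part, for which (12) is unavailable. We also make no claim that $\Pi_{\alpha,\sigma}$ is determinantal.
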